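\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\ev}{\mathrm{ev}}

\title{The Mirror Formula from a Difference Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Candelas, de la Ossa, Green and Parkes for the genus zero prepotential of the quintic in $\PP^4$, a theorem of Givental and of Lian--Liu--Yau. We replace the Euler class by the Chern polynomial in a variable $x$. The hypergeometric series then satisfies a first order difference equation in $x$, and one localization for a circle action shows that such an equation determines the geometric series. The proof uses no torus action on $\PP^4$, no linear sigma model, no sum over trees or boundary strata, and no virtual classes. The same argument gives the equivariant mirror formula for every concavex sum of line bundles $\bigoplus\cO(l_a)$ on $\PP^n$ with $\sum|l_a|\le n+1$.
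\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The difference equation}

Section 2 characterizes the generating series attached to a line bundle $\cO(l)$ on $\PP^n$. Section 3 applies this to the quintic, and then extends the argument to concavex bundles. The proof for the quintic ends with section 3.1. Here is an outline.

Let $U'_d$ be the bundle on $\Mb_{0,1}(d,\PP^n)$ formed by the sections of $f^*\cO(l)$ that vanish at the marked point, and let $c_x$ denote the Chern polynomial. We want to compute
\[
J=1+\sum_{d>0}q^d\,\ev_*\frac{c_x(U'_d)}{z(z-\psi)}.
\]
Two operators act on such series, a derivative and a shift:
\[
D=H+zq\frac{d}{dq},\qquad (SB)(x)=(x+z+lH)\,B(x+z).
\]
The hypergeometric series is annihilated by $S-(x+z+lD)$, simply because its numerators are rising factorials in $x$. We compare it with $J$ in three steps.

\begin{enumerate}
\item (Localization) On the space of stable maps of degree $(1,d)$ to $\PP^1\times\PP^n$, we localize the Chern polynomials of the two bundles induced by $\cO(-1,l)$ and $\cO(0,l)$. This shows that $J$ and $SJ$ satisfy the same linear condition, which we call admissibility.
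\item (Uniqueness) The first nonzero coefficient of an admissible series has no negative powers of $z$. It follows that a series $B=1+O(z^{-2})$ with the right top coefficients in $x$ equals $J$, provided $SB=(u+vD)B$ for \emph{some} series $u=x+z+O(q)$ and $v=l+O(q)$.
\item (Mirror transformation) The mirror transform of the hypergeometric series satisfies such an equation, by the chain rule.
\end{enumerate}

\subsection{The Mirror Conjecture and its proofs}

Candelas, de la Ossa, Green and Parkes \cite{CDGP} predicted the numbers of rational curves on a quintic threefold. Kontsevich \cite{K} expressed these numbers through Euler classes on stable map spaces. The resulting conjecture was proved in the work of Givental \cite{G1} and Lian--Liu--Yau \cite{LLY}; see also Pandharipande \cite{P}, and Givental's shortened proof \cite{G2}. These proofs use both the torus acting on $\PP^4$ and a circle acting on the domain. The fixed maps of the torus give a recursion, or the linking of Euler data, and the circle gives a quadratic polynomiality condition. One checks both properties on the geometric side and on the hypergeometric side, shows that mirror transformations preserve both, and proves uniqueness.

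Bertram \cite{B} dispensed with the torus. Instead he decomposed the Euler class along boundary strata by MacPherson's graph construction. Gathmann \cite{Ga} used no group action, but relied on his recursion theorem for relative invariants. Coates--Givental \cite{CG} deduced the formula from their quantum Riemann--Roch theorem and the geometry of the Lagrangian cone. Proofs by quasimaps \cite{CK,W} use further moduli spaces and their virtual classes. Recently Cavenaghi--Katzarkov--Kontsevich \cite[\S2.3.2]{CKK} derived the formula from Kontsevich's sum over trees. The work closest to ours in spirit is Iritani's proof \cite{I} of the mirror theorem for toric manifolds by shift operators. It uses big quantum cohomology and virtual localization, and does not treat hypersurfaces.

Of all these tools we keep only the circle localization that is common to \cite{G1,LLY,B}. Beyond that we use the basic properties of genus zero stable map spaces. We assume no Gromov--Witten invariant to be known, not even those of $\PP^n$.

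Let $U_d\to\Mb_{0,0}(d,\PP^4)$ be the bundle with fiber $H^0(C,f^*\cO(5))$, and put
\[
K_d=\int_{\Mb_{0,0}(d,\PP^4)}e(U_d),\qquad
F(T)=\frac{5T^3}{6}+\sum_{d>0}K_de^{dT}.
\]
Define the hypergeometric series $f_0,\dots,f_3$ by
\begin{equation}\label{fi}
\sum_{d\ge0}e^{(d+H)t}\,\frac{\prod_{m=1}^{5d}(5H+m)}{\prod_{m=1}^d(H+m)^5}
\equiv f_0+f_1H+f_2H^2+f_3H^3 \pmod{H^4}.
\end{equation}
The following is Theorem 1.1 of \cite{LLY}.

\begin{theorem}[The Mirror Conjecture]\label{main}
With $T=f_1/f_0$, we have
\[
F(T)=\frac52\left(\frac{f_1}{f_0}\,\frac{f_2}{f_0}-\frac{f_3}{f_0}\right).
\]
\end{theorem}

\subsection{Acknowledgements}

Several ideas below come from earlier work. Localization on the graph space is due to Givental \cite{G1}, as is the formula in Lemma \ref{top}. The admissibility of $SJ$ is a form of his polynomiality condition, and of the gluing identity of \cite{LLY}. The variable $x$ occurs in both papers. Both also prove uniqueness by examining the first discrepancy, and our way of reading off $F$ at the end is theirs.

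The operator $S$ is modeled on the shift operators of Okounkov--Pandharipande \cite{OP} and Braverman--Maulik--Okounkov \cite{BMO}, which lift Seidel's elements \cite{S}; here the group scales the fibers of $\cO(l)$. The idea of proving a mirror theorem by shift operators is Iritani's, and Theorem \ref{loc} is an analogue of the intertwining property in \cite[Theorem 3.14]{I}. The functional equation of the Gamma function, of which \eqref{rising} is a case, also underlies \cite{CG}. What we believe to be new is the characterization of $J$ in Theorem \ref{unique}, and the proof of the mirror formula that results from it.

\section{Admissible Series}

\subsection{Preliminaries and notations}

Cohomology has rational coefficients, and divisor classes have degree $1$. Fix $n\ge1$ and $l\ge0$, and let $H$ be the hyperplane class of $\PP^n$. For a bundle $E$ of rank $r$ put $c_x(E)=\sum_i c_i(E)x^{r-i}$. This is the Euler class $e(E)$ at $x=0$, and $c_x(E\otimes L)=c_{x+c_1(L)}(E)$ for a line bundle $L$.

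We use three standard facts.
\begin{itemize}
\item Genus zero stable maps to a product of projective spaces form a smooth proper Deligne--Mumford stack of the expected dimension \cite{K,BM,FP}.
\item If $\C^*$ acts on such a stack $M$ and $\omega$ is an equivariant class, then
$\int_M\omega=\sum_Z\int_Z\omega|_Z/e(N_{Z/M})$, the sum being over the fixed components \cite{AB,GP}. The left side is a polynomial in the equivariant parameter.
\item A line bundle on a genus zero nodal curve has $H^1=0$ if its degree is at least $-1$ on one component and at least $0$ on the others. In a family of such line bundles, the spaces $H^0$ form a vector bundle.
\end{itemize}

For $d>0$ let $X_d=\Mb_{0,1}(d,\PP^n)$, which has dimension $(n+1)d+n-2$. It carries the cotangent line class $\psi$ and the evaluation map $\ev:X_d\to\PP^n$, which is a fibration since $\PP^n$ is homogeneous. The forgetful map $\rho:X_d\to\Mb_{0,0}(d,\PP^n)$ is the universal curve. Let $U_d$ have fiber $H^0(C,f^*\cO(l))$ at $(f,C)$, and let $U'_d$ have fiber $H^0(C,f^*\cO(l)(-y))$ at $(f,C,y)$. Then $U'_d$ has rank $ld$, and
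\begin{equation}\label{Uprime}
0\to U'_d\to\rho^*U_d\to\ev^*\cO(l)\to0
\end{equation}
is exact. We set $X_0=\PP^n$ and $U'_0=0$.

\begin{definition}[Notations]
Let $\cA=H^*(\PP^n)[x,z,z^{-1}][[q]]$, and write its elements as $B=\sum_d B_d(x,z)q^d$. Define $J\in\cA$ by
\[
J_0=1,\qquad J_d=\ev_*\frac{c_x(U'_d)}{z(z-\psi)}\quad(d>0).
\]
Define operators $D$ and $S$ on $\cA$ by
\[
(DB)_d=(H+dz)B_d,\qquad (SB)_d=(x+z+lH)\,B_d(x+z,z).
\]
\end{definition}

We write $O(z^{-2})$ for an expression involving only the powers $z^j$ with $j\le-2$. Thus $J_d=O(z^{-2})$ for $d>0$.

\medskip\noindent\emph{Example 1.} Suppose each $B_d$ is $\prod_{m=1}^{ld}(x+lH+mz)$ times a factor independent of $x$. Then $S$ extends the product to $m=ld+1$, so
\begin{equation}\label{rising}
SB=(x+z+lD)B.
\end{equation}

\subsection{Admissibility}

\begin{definition}
A series $B\in\cA$ is admissible if, for every $k\ge0$, the series
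\[
\langle B\rangle_k=\sum_{r,s\ge0}q^{r+s}\int_{\PP^n}(H-sz)^k\,B_r(x,z)\,J_s(x+z,-z)
\]
lies in $\Q[x,z][[q]]$.
\end{definition}

\begin{lemma}\label{adm}
\textup{(i)} The admissible series form a $\Q[x,z][[q]]$-module which is preserved by $D$.

\textup{(ii)} The first nonzero coefficient $B_d$ of an admissible series is a polynomial in $z$.
\end{lemma}

\begin{proof}
(i) The maps $\langle\,\cdot\,\rangle_k$ are $\Q[x,z][[q]]$-linear. Since $H+rz=(H-sz)+(r+s)z$, we have
$\langle DB\rangle_k=\langle B\rangle_{k+1}+zq\frac d{dq}\langle B\rangle_k$.

(ii) The coefficient of $q^d$ in $\langle B\rangle_k$ is $\int H^kB_d$. For $k\le n$ this is the coefficient of $H^{n-k}$ in $B_d$.
\end{proof}

\begin{theorem}\label{loc}
Both $J$ and $SJ$ are admissible.
\end{theorem}

\begin{proof}
Let $\C^*$ act on $\PP^1$ with tangent weights $z$ at $0$ and $-z$ at $\infty$, and trivially on $\PP^n$. It then acts on the graph space $M_d=\Mb_{0,0}((1,d),\PP^1\times\PP^n)$. We recall the fixed loci (cf.\ \cite[proof of Theorem B]{G2}). The domain of a fixed map is $C_0\cup C_1\cup C_2$. Here $C_0$ maps isomorphically onto some $\PP^1\times\{p\}$, and the tails $C_1,C_2$, either of which may be absent, lie over $0,\infty$. If the tails have degrees $r,s$, we get the fixed locus
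\[
Z_{r,s}=X_r\times_{\PP^n}X_s,\qquad r+s=d.
\]
Each tail that is present gives two normal directions: we can move it along $\PP^1$, or smooth the node joining it to $C_0$. So the Euler class of the normal bundle has the factor $z(z-\psi)$ from $X_r$ if $r>0$, and the factor $(-z)(-z-\psi)$ from $X_s$ if $s>0$.

Consider the equivariant line bundles $L_j=\cO_{\PP^1}(j[0]-[\infty])$. The weight of $L_j$ is $jz$ at $0$ and $z$ at $\infty$. The bundle $L_0$ has no sections, while $H^0(L_1)$ is a line of weight $z$. For $j=0,1$ we have $\deg L_j\ge-1$, so the spaces $H^0(C,f^*(L_j\boxtimes\cO(l)))$ form an equivariant vector bundle $W_j$ on $M_d$. Over $Z_{r,s}$, restriction of sections to $C_0$ gives an exact sequence
\begin{equation}\label{glue}
0\to (U'_r\otimes L_j|_0)\oplus(U'_s\otimes L_j|_\infty)\to W_j\to H^0(L_j)\otimes\ev^*\cO(l)\to0.
\end{equation}
Hence, on $Z_{r,s}$,
\[
c_x(W_0)=c_x(U'_r)\,c_{x+z}(U'_s),\qquad
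c_x(W_1)=(x+z+lH)\,c_{x+z}(U'_r)\,c_{x+z}(U'_s).
\]
Let $\kappa$ be the class $c_1(W_1)-c_1(W_0)-(d+1)z$ on $M_d$, formed with $l=1$. By \eqref{glue}, it restricts on $Z_{r,s}$ to $rz+(z+H)-(d+1)z=H-sz$.

Now apply the localization formula, and integrate over $Z_{r,s}$ by first pushing forward to $\PP^n$. The result is
\[
\sum_{d\ge0}q^d\int_{M_d}\kappa^k\,c_x(W_0)=\langle J\rangle_k,\qquad
\sum_{d\ge0}q^d\int_{M_d}\kappa^k\,c_x(W_1)=\langle SJ\rangle_k.
\]
The integrals on the left are polynomials in $x$ and $z$.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{top}
The coefficient of $x^{ld}$ in $J_d$ is $\prod_{m=1}^d(H+mz)^{-n-1}$.
\end{lemma}

\begin{proof}
Since $c_x(U'_d)$ is monic of degree $ld$, this coefficient does not depend on $l$, and we may take $l=0$. Then $J_d$ is homogeneous of degree $-(n+1)d$ in $H,z$. We must show that the admissible series $R=D^{n+1}J-qJ$ is zero.

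We have $R_0=H^{n+1}=0$, and $R_d$ has degree $(n+1)(1-d)$. If $R\ne0$, its first nonzero coefficient is a polynomial in $H,z$ by Lemma \ref{adm}. So it must be $R_1$, and it is a constant. Setting $H=0$ gives $R_1=\ev_*(\psi^{n-1})-1$. But the fiber of $\ev:X_1\to\PP^n$ is the $\PP^{n-1}$ of lines through a point, and $\psi$ restricts to its hyperplane class. Thus $R_1=0$, a contradiction.
\end{proof}

\begin{theorem}\label{unique}
Suppose that $B\in\cA$ has the following properties.
\begin{enumerate}
\item[\textup{(a)}] $B_0=1$, and $B_d=O(z^{-2})$ for $d>0$.
\item[\textup{(b)}] The coefficient of $x^{ld}$ in $B_d$ is $\prod_{m=1}^d(H+mz)^{-n-1}$.
\item[\textup{(c)}] $SB=(u+vD)B$ for some $u,v\in\Q[x,z][[q]]$ with $u\equiv x+z$ and $v\equiv l$ modulo $q$.
\end{enumerate}
Then $B=J$.
\end{theorem}

\begin{proof}
Suppose not. Let $\Delta(x)q^d$ be the first nonzero term of $J-B$, and let $\gamma x^k$ be the leading term of $\Delta$ as a polynomial in $x$. By (a), $\gamma=O(z^{-2})$. By (b) and Lemma \ref{top}, $k\ne ld$.

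The series $(S-u-vD)J$ is admissible, by Theorem \ref{loc} and Lemma \ref{adm}(i). By (c) it equals $(S-u-vD)(J-B)$. So it vanishes modulo $q^d$, and its coefficient of $q^d$ is
\begin{equation}\label{lead}
(x+z+lH)\bigl(\Delta(x+z)-\Delta(x)\bigr)-ldz\,\Delta(x)
=(k-ld)\,z\gamma\,x^k+\text{lower powers of }x.
\end{equation}
Now $z\gamma$ is nonzero and involves only negative powers of $z$. This contradicts Lemma \ref{adm}(ii).
\end{proof}

\section{Applications}

\subsection{The quintic: proof of the Mirror Conjecture}

Take $n=4$ and $l=5$, and put
\[
I=\sum_{d\ge0}I_de^{dt},\qquad
I_d=\frac{\prod_{m=1}^{5d}(x+5H+mz)}{\prod_{m=1}^d(H+mz)^5}.
\]
Each $I_d$ is a polynomial in $x/z$ and $H/z$. So there are $g,h\in e^t\Q[[e^t]]$ with
\[
I=f_0\Bigl(1+\frac{gH+hx}{z}+O(z^{-2})\Bigr).
\]
Put $T=t+g$ and $q=e^T$, so that $\Q[[e^t]]=\Q[[q]]$. Put also $w=f_0\,e^{(gH+hx)/z}$.

\begin{lemma}\label{IJ}
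$I=wJ$.
\end{lemma}

\begin{proof}
We apply Theorem \ref{unique} to $B=w^{-1}I\in\cA$. Property (a) holds by the choice of $w$.

The series $w^{-1}e^{rt}$ begins with $q^r$, and its coefficient of $q^d$ has degree at most $d-r$ in $x$. For $r<d$, the contribution of $I_r$ to $B_d$ therefore has degree at most $5r+(d-r)<5d$ in $x$. So $B_d$ and $I_d$ have the same coefficient of $x^{5d}$, which gives (b).

By Example 1, $SI=\bigl(x+z+5(H+z\frac d{dt})\bigr)I$. Writing a prime for $d/dt$, we have
\[
S(wB)=e^hw\,SB,\qquad
\Bigl(H+z\frac d{dt}\Bigr)(wB)=w\Bigl(z\frac{f_0'}{f_0}+xh'+(1+g')D\Bigr)B.
\]
So (c) holds with $u=e^{-h}(x+z+5zf_0'/f_0+5xh')$ and $v=5e^{-h}(1+g')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $x=0$ and $z=1$. By \eqref{Uprime}, for $d>0$,
\[
\int_{\PP^4}5H^{j+1}J_d=\int_{X_d}\frac{\ev^*H^j}{1-\psi}\,\rho^*e(U_d).
\]
The class $e(U_d)$ has top degree on $\Mb_{0,0}(d,\PP^4)$. On a general fiber of $\rho$, the classes $\psi$ and $\ev^*H$ have degrees $-2$ and $d$. So the right side is $-2K_d$ for $j=0$, is $dK_d$ for $j=1$, and vanishes for $j\ge2$. With $\Phi=\sum_{d>0}K_de^{dT}$ and $\Phi_T=d\Phi/dT$, this says that
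\[
J\equiv1+\tfrac15\Phi_TH^2-\tfrac25\Phi H^3\pmod{H^4}.
\]
Lemma \ref{IJ} gives $e^{Ht}I=f_0e^{HT}J$, and $e^{Ht}I$ is the series \eqref{fi}. Comparing powers of $H$, we get
\[
\frac{f_1}{f_0}=T,\qquad
\frac{f_2}{f_0}=\frac{T^2}2+\frac{\Phi_T}5,\qquad
\frac{f_3}{f_0}=\frac{T^3}6+\frac{T\Phi_T-2\Phi}5.
\]
Therefore $\frac52\bigl(\frac{f_1}{f_0}\frac{f_2}{f_0}-\frac{f_3}{f_0}\bigr)=\frac56T^3+\Phi=F(T)$.
\end{proof}

\noindent\emph{Example 2.} At $x=0$, $z=1$ we have $I_1\equiv120+770H+575H^2-1150H^3$ modulo $H^4$. Division by $w$ removes the first two terms, and we find $K_1=5\cdot575=2875$.

\subsection{General concavex bundles}

Let $V=V^+\oplus V^-=\bigoplus_{a=1}^N\cO(l_a)$ on $\PP^n$, where $V^\pm$ collects the summands with $\pm l_a>0$. We assume that $N\ge1$, that all $l_a\ne0$, and that $\ell:=\sum|l_a|\le n+1$. To obtain the statement of \cite{LLY} we work equivariantly for the torus $\TT=(\C^*)^{n+1}$, although we never localize with respect to it. Thus
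\[
H^*_\TT(\PP^n)=\Q[\lambda_0,\dots,\lambda_n,H]\Big/\prod_i(H-\lambda_i),\qquad c_1(\cO(l))=lH.
\]
We use one variable $x_a$ for each summand, and expand all denominators in $z^{-1}$. The ring $\cA$ becomes $H^*_\TT(\PP^n)((z^{-1}))[x_1,\dots,x_N][[q]]$.

Let $U'_{a,d}\to X_d$ have fiber $H^0(C,f^*\cO(l_a)(-y))$ if $l_a>0$, and $H^1(C,f^*\cO(l_a)(-y))$ if $l_a<0$. Its rank is $|l_a|d$. Put $J_0=I_0=1$ and, for $d>0$,
\begin{align*}
J_d&=\ev_*\frac{\prod_ac_{x_a}(U'_{a,d})}{z(z-\psi)},\\[2pt]
I_d&=\frac{\prod_{l_a>0}\prod_{m=1}^{l_ad}(x_a+l_aH+mz)\ \prod_{l_a<0}\prod_{m=0}^{|l_a|d-1}(x_a+l_aH-mz)}
{\prod_{i=0}^n\prod_{m=1}^d(H-\lambda_i+mz)}.
\end{align*}
Since $I_d$ is homogeneous of degree $(\ell-n-1)d\le0$, we can write
\[
I:=\sum_{d\ge0}I_de^{dt}=f_0\Bigl(1+\frac{gH+\eta}z+O(z^{-2})\Bigr),\qquad \eta=h_0+\sum_ah_ax_a.
\]
Here $f_0-1,g,h_1,\dots,h_N$ lie in $e^t\Q[[e^t]]$, and $h_0\in e^t\Q[\lambda][[e^t]]$. If $\ell\le n$, then $h_1=\dots=h_N=0$.

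\begin{theorem}\label{general}
With $q=e^{t+g}$ and $w=f_0\,e^{(gH+\eta)/z}$, we have $I=wJ$.
\end{theorem}

\begin{proof}
Let $\epsilon_a$ be the sign of $l_a$. Put $\xi_a=x_a+z$ if $l_a>0$, and $\xi_a=x_a$ if $l_a<0$. Define
\[
S_aB=(\xi_a+l_aH)\cdot B|_{x_a\mapsto x_a+\epsilon_az}.
\]
In the definition of $\langle B\rangle_k$, shift all the variables $x_a$ in $J_s$ by $z$. Call $B$ admissible if every $\langle B\rangle_k$ lies in $\Q[\lambda,x,z][[q]]$. Lemma \ref{adm} holds over this ring, because $1,H,\dots,H^n$ has a dual basis over $\Q[\lambda]$. We now go through the four remaining steps.

\emph{The series $J$ and $S_aJ$ are admissible.} For $l_a>0$ we have the bundles $W_{a,0},W_{a,1}$ on $M_d$ as before. For $l_a<0$ and $j=0,-1$, the line bundle $f^*(L_j\boxtimes\cO(l_a))$ has negative degree on one component and nonpositive degree on the others. It has no sections, so its groups $H^1$ form a vector bundle $W_{a,j}$. For this bundle \eqref{glue} holds with $H^1(L_j)$ in place of $H^0(L_j)$. We have $H^1(L_0)=0$. The group $H^1(L_{-1})$ is the cokernel of $H^0(\cO)\to\cO|_0\oplus\cO|_\infty$, a line of weight $0$. So localizing $\kappa^k\prod_bc_{x_b}(W_{b,0})$ gives $\langle J\rangle_k$, and replacing the one factor $W_{a,0}$ by $W_{a,\epsilon_a}$ gives $\langle S_aJ\rangle_k$. (The $\C^*$-localization formula holds $\TT$-equivariantly: apply it over finite dimensional approximations to $B\TT$.)

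\emph{The top coefficient.} The proof of Lemma \ref{top} applies to $R=\prod_i(D-\lambda_i)J-qJ$, with $\deg\lambda_i=1$; the constant $R_1$ is evaluated at $H=\lambda=0$. It shows that $\prod_ax_a^{|l_a|d}$ has the same coefficient in $J_d$ as in $I_d$.

\emph{The series $B=w^{-1}I$.} It satisfies (a) by the choice of $w$. For $r<d$, the contribution of $I_r$ to $B_d$ has total degree less than $\ell d$ in the $x_a$. Indeed this degree is at most $\ell r+(d-r)$, which suffices if $\ell\ge2$; and if $\ell=1$, then $w$ does not involve $x$. So $\prod_ax_a^{|l_a|d}$ has the same coefficient in $B_d$ as in $I_d$, hence as in $J_d$. For either sign of $l_a$, the operator $S_a$ lengthens the $a$-th product in $I_d$ by the factor $\xi_a+l_a(H+dz)$. The chain rule then gives $S_aB=(u_a+v_aD)B$, with
\[
u_a=e^{-h_a}\bigl(\xi_a+l_azf_0'/f_0+l_a\eta'\bigr),\qquad v_a=l_ae^{-h_a}(1+g').
\]

\emph{Uniqueness.} Suppose that $J-B$ has a first nonzero term $\Delta q^d$. Choose a term $\gamma\prod_bx_b^{k_b}$ of maximal total degree in $\Delta$. Then $\gamma=O(z^{-2})$, and $k_a\ne|l_a|d$ for some $a$. The admissible series $(S_a-u_a-v_aD)J$ vanishes modulo $q^d$. As in \eqref{lead}, its coefficient of $q^d\prod_bx_b^{k_b}$ is $\epsilon_a(k_a-|l_a|d)z\gamma$. This contradicts Lemma \ref{adm}(ii).
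\end{proof}

For convex $V$, setting all $x_a$ equal computes the total Chern class considered in \cite[\S3.7]{LLY}. Setting them to zero computes the Euler class, as follows. Let $U_d$ have fiber $H^0(C,f^*V^+)\oplus H^1(C,f^*V^-)$. Invert the nonzerodivisor $H$, and put $\Omega=e(V^+)/e(V^-)$ and
\[
P(t)=e^{Ht/z}\,\Omega\,I|_{x=0},\qquad
Q(t)=e^{Ht/z}\Bigl(\Omega+\sum_{d>0}e^{dt}\,\ev_*\frac{\rho^*e(U_d)}{z(z-\psi)}\Bigr).
\]

\begin{corollary}\label{euler}
We have $P(t)=f_0\,e^{h_0/z}\,Q(t+g)$. If $\ell d-\operatorname{rank}V^-\le(n+1)d-2$ for all $d>0$, then $P=Q$.
\end{corollary}

\begin{proof}
The cohomology sequences of $0\to f^*\cO(l_a)(-y)\to f^*\cO(l_a)\to\cO(l_a)|_{f(y)}\to0$ give $\rho^*e(U_d)=\Omega\prod_ae(U'_{a,d})$. So the first claim is Theorem \ref{general} at $x=0$. The numerator of $I_d|_{x=0}$ has degree $\ell d-\operatorname{rank}V^-$ in $z$. Under the stated bound we therefore have $I_d|_{x=0}=O(z^{-2})$, so that $f_0=1$ and $g=h_0=0$.
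\end{proof}

With $z=-\alpha$, the series $P$ and $Q$ are those denoted $HG[\mathcal I(P)]$ and $HG[\mathcal I(Q)]$ in \cite{LLY}; the translation is in the proof of Theorem 3.2 there. Thus Corollary \ref{euler} is the generating series form of \cite[Theorem 3.9]{LLY} for sums of line bundles.

\medskip\noindent\emph{Example 3.} For $V=\cO(-1)\oplus\cO(-1)$ on $\PP^1$ we have $P=Q$. At $\lambda=0$, $z=1$ this reads $\ev_*\bigl(\rho^*e(U_d)/(1-\psi)\bigr)=(H+d)^{-2}$. Pairing with $H$ gives the multiple cover formula $\int e(U_d)=d^{-3}$.

\subsection{Concluding remarks}

Theorem 3.9 of \cite{LLY} is worded for concavex bundles that have a splitting type but need not split. Its formula uses the torus weights of the corresponding sum of line bundles. Some such assumption is needed: for the tangent bundle of $\PP^2$, the two sides already differ in degree $0$. If $V^+$ and $V^-$ do have those weights at the fixed points, then they have the same equivariant Chern characters as the split bundles. By Grothendieck--Riemann--Roch they give the same classes $e(U_d)$, so Corollary \ref{euler} applies to them. We make no claim about other nonsplit bundles.

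Finally, formula \eqref{lead} shows why a mirror transformation appears. The difference operator multiplies the leading coefficient of a discrepancy by $z$. The argument therefore detects every power of $z$ from $z^{-2}$ downward, and misses $z^0$ and $z^{-1}$. These are exactly the terms that the mirror transformation normalizes.

\end{document}
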